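\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\str}{\hat\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Propagation of smallness and zero sets for the Lam\'e system with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sets from which smallness propagates for the Lam\'e system in dimension $n\ge2$, when $\mu$ is Lipschitz and $\lambda$ is bounded. For the displacement, a Remez inequality and H\"older propagation of smallness hold from sets of dimension above a critical number $d_n$, and can fail below it. This number does not depend on the ellipticity constants, and $n-1<d_n<n$. For the strain, the same estimates hold from sets of positive measure, and no smaller dimension suffices. If $\lambda$ is H\"older continuous, both thresholds become $n-1$, and the $(n-1)$-dimensional measure of the zero set is bounded by a power of the doubling index.
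\end{abstract}

\section{Introduction}

Let $n\ge2$, let $B_r(x)$ be the open ball in $\R^n$ with center $x$ and radius $r$, and put $B_r=B_r(0)$. We consider real coefficients on $B_2$ such that
\begin{equation}\label{coef}
\mu\ge\delta_0,\qquad \lambda+2\mu\ge\delta_0,\qquad
\|\mu\|_{C^{0,1}}+\|\lambda\|_{L^\infty}+\|\rho\|_{L^\infty}\le M_0,
\end{equation}
where $\delta_0>0$, and solutions $u\in H^1(B_2,\R^n)$ of the Lam\'e system
\begin{equation}\label{lame}
\dv(2\mu\str u)+\nabla(\lambda\dv u)+\rho u=0,\qquad \str u=\tfrac12(\nabla u+(\nabla u)^t).
\end{equation}
The displacement $u$ is continuous, and we write $Z(u)=\{u=0\}$.

Strong unique continuation under \eqref{coef} is due to Lin, Nakamura, Uhlmann and Wang \cite{LNUW}. Koch, Lin and Wang \cite{KLW} proved doubling inequalities under the same assumptions, extending \cite{AM,AMRV}. Doubling for the strain $\str u$, with Lipschitz $\lambda$ and $\mu$, is in \cite{DFRV}. A main motivation for these results comes from inverse problems. To estimate the size of an unknown inclusion, one must know how small a solution can be on an arbitrary measurable set \cite{AMR}. Doubling gives an answer through the theory of Muckenhoupt weights, with exponents that depend on the solution.

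Much more is known for scalar equations with Lipschitz coefficients. Logunov \cite{L} bounded the measure of the zero set by a power of the doubling index. Logunov and Malinnikova \cite{LM} proved a three-ball inequality in which the small ball is replaced by any set of dimension greater than $n-1$, with an exponent independent of the solution. For sets of positive measure, Malinnikova and Zhu \cite{MZ} recently included singular potentials by means of Carleman estimates. To our knowledge, neither the theorem of \cite{L} nor that of \cite{LM} was known for the Lam\'e system with non-analytic coefficients, even smooth ones.

We prove both theorems for \eqref{lame} when $\lambda$ is H\"older continuous. Under \eqref{coef} alone the scalar statements turn out to be false, and we find what replaces them. Define
\[
d_n=\sup\ \dim_{\cH}Z(u),
\]
where the supremum is taken over all nonzero solutions of \eqref{lame} with $\mu\equiv1$, $\rho\equiv0$ and arbitrary $\delta_0,M_0$.

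\begin{theorem}\label{T1}
For every $n\ge2$ we have $n-1<d_n<n$.
\end{theorem}

Throughout, $w$ stands for $|u|$ or $|\str u|$, and \emph{in the second case we assume $\rho=0$}. We suppose that $w\not\equiv0$ in $B_1$ and set
\[
N=1+\log\frac{\|w\|_{L^2(B_2)}}{\|w\|_{L^2(B_1)}}.
\]
The content $\cH^d_\infty(E)$ is the infimum of $\sum r_i^d$ over all covers of $E$ by balls of radii $r_i$. For $d=n$ it is comparable to Lebesgue measure. Constants $C,c>0$ depend on $n,\delta_0,M_0$ and $d$. When $\lambda$ is assumed continuous, they may also depend on its modulus of continuity.

\begin{theorem}\label{T2}
Assume \eqref{coef}, let $d\le n$, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $w=|u|$ and $d>d_n$;
\item[\rm(b)] $w=|u|$, $\lambda$ is uniformly continuous, and $d>n-1$;
\item[\rm(c)] $w=|\str u|$ and $d=n$;
\item[\rm(d)] $w=|\str u|$, $\lambda$ is H\"older continuous, and $d>n-1$.
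\end{itemize}
Then for all $t\ge0$,
\begin{equation}\label{sub}
\cH^d_\infty\big(\{x\in B_1: w(x)\le e^{-tN}\|w\|_{L^2(B_2)}\}\big)\le Ce^{-ct}.
\end{equation}
Consequently, if $E\subset B_1$ and $h=\cH^d_\infty(E)>0$, then
\begin{align}
\|w\|_{L^2(B_2)}&\le (2/h)^{CN}\sup_E w,\label{remez}\\
\|w\|_{L^2(B_1)}&\le C\,(\sup_E w)^{1/L}\,\|w\|_{L^2(B_2)}^{1-1/L},\qquad L=C\log(2/h).\label{holder}
\end{align}
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{coef} and let $\lambda$ be H\"older continuous. There is $\alpha=\alpha(n,\delta_0,M_0)$ such that, with $N$ computed for $w=|u|$,
\[
\cH^{n-1}(Z(u)\cap B_1)\le CN^\alpha .
\]
\end{theorem}

All four dimension thresholds in Theorem~\ref{T2} are sharp. By the definition of $d_n$ and a rescaling, (a) fails for $d<d_n$. For $\mu=1$, $\lambda=\rho=0$, the solution $(0,x_1,0,\dots,0)$ vanishes on a hyperplane, and so does the strain of the solution $(x_1x_2,-x_1^2/2,0,\dots,0)$. Hence (b) and (d) fail for $d=n-1$. The next theorem covers (c), and shows that continuity of $\lambda$ is not enough in Theorem~\ref{T3}.

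\begin{theorem}\label{T4}
Let $\mu\equiv1$, $\rho\equiv0$, $\lambda_0>-2$ and $\varepsilon>0$. Each of the following occurs with coefficients that differ from $\lambda_0$ by at most $\varepsilon$ in $L^\infty$.
\begin{itemize}
\item[\rm(i)] A nonzero Lipschitz solution has $\dim_{\cH}Z(u)>n-1$.
\item[\rm(ii)] $\lambda$ is continuous, and a nonzero solution has $\cH^{n-1}(Z(u)\cap B_1)=\infty$.
\item[\rm(iii)] Given $d<n$, there are smooth $\lambda_k$, solutions $u_k$ and sets $E_k\subset B_1$ such that $\str u_k$ tends in $L^2(B_2)$ to a nonzero constant matrix, while $\inf_k\cH^d_\infty(E_k)>0$ and $\sup_{E_k}|\str u_k|\to0$.
\end{itemize}
\end{theorem}

We do not determine the value of $d_n$, the endpoint case $d=d_n$, or the best $\alpha$.

The analytic input is the Carleman estimate of \cite{KLW}, which goes back to Koch and Tataru \cite{KT}. In Section~\ref{S2} we deduce from it an almost exact three-ball inequality, which replaces the frequency function. Section~\ref{S3} proves $d_n<n$ by a dichotomy modeled on Bourgain's theorem on harmonic measure \cite{B}. Theorems~\ref{T2} and~\ref{T3} are proved together in Section~\ref{S4}. The multiscale strategy there comes from \cite{L,LM}, and Lemma~\ref{profile} is a limiting form of Logunov's simplex and hyperplane lemmas. The roughness of $\lambda$ affects only the balls with bounded doubling index, and these produce the different thresholds. Section~\ref{S5} gives an application to size estimates. Theorem~\ref{T4} is proved in the Appendix.

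\section{Reduced system and three-ball inequalities}\label{S2}

We use the reduction of \cite{LNUW}. Put
\[
\theta=\frac{\mu}{\lambda+2\mu},\qquad p=\frac{\dv u}{\theta},\qquad
G=\frac{(2\mu\str u+\lambda\dv u\,I)\nabla\mu}{\mu^2}+\frac\rho\mu u .
\]
Then $c\le\theta\le C$ and $|G|\le C(|u|+|\nabla u|)$. Dividing \eqref{lame} by $\mu$, and then taking the divergence, we get
\begin{equation}\label{red}
\Delta u+\nabla((1-\theta)p)+G=0,\qquad \Delta p+\dv G=0 .
\end{equation}
The form $\int|\nabla v|^2+(\theta^{-1}-1)(\dv v)^2$ is coercive on $H^1_0$, because $\|\dv v\|_{L^2}\le\|\nabla v\|_{L^2}$ there. This gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\|\nabla u\|_{L^2(U)}\le Cs^{-1}\|u\|_{L^2(U_s)}
\end{equation}
whenever the $s$-neighborhood $U_s$ of $U$ lies in $B_2$. If $\nabla u\in L^q_{loc}$, the second equation in \eqref{red} gives $p\in W^{1,q}_{loc}$, and the first then gives $\nabla u\in L^{q^*}_{loc}$, where $q^*$ is the Sobolev exponent. Iterating, we bound $u$ and $p$ in $W^{1,q}_{loc}$ by $\|u\|_{L^2}$, for all $q<\infty$. If $\lambda\in C^{0,\beta}$ with $0<\beta<1$, the first equation also bounds $u$ in $C^{1,\beta}_{loc}$.

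In this section $\|\cdot\|$ is the norm of $L^2(\R^n)$. The parameter $\tau$ always belongs to $\mathbb N+\frac14$.

\begin{lemma}[{\cite[Theorem 3.1 and Appendix]{KLW}}]\label{carl}
There is $\delta\in(0,\frac14]$ with the following property. For large $\tau$ put
\[
\varphi=|x|^{-\tau}e^{4\delta\tau|x|^{1/2}},\qquad \gamma=(1+\delta\tau|x|^{1/2})^{1/2}.
\]
If $v\in H^1$ and $f,g\in L^2$ have compact support in $B_1\setminus\{0\}$, and $\Delta v=\dv f+g$, then
\begin{align}
\tau\||x|^{-2}\gamma\varphi v\|+\||x|^{-1}\gamma\varphi\nabla v\|&\le C\tau\||x|^{-1}\varphi f\|+C\|\varphi g\|,\label{C1}\\
\tau\||x|^{-1}\varphi v\|&\le C\tau\|\gamma^{-1}\varphi f\|+C\||x|\gamma^{-1}\varphi g\|.\label{C2}
\end{align}
\end{lemma}

These are the estimates of \cite{KLW} for the weights $h(t)=\tau t+4\delta\tau e^{-t/2}$ and $h-t-\frac12\log(1+h'')$, with $t=-\log|x|$. They extend from smooth functions by mollification. We combine them as in \cite{KLW}, keeping the cut-off function arbitrary.

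\begin{proposition}\label{cut}
Let $B_R(z)\subset B_2$ with $R\le c$, let $\chi\in C_c^\infty(B_R(z)\setminus\{z\})$, and write $\varrho=|x-z|$. For large $\tau$,
\begin{equation}\label{CL}
\|\varrho^{-\tau}\chi u\|\le Ce^{\tau\sqrt R}\,\big\|\varrho^{-\tau}(\varrho|\nabla\chi|+\varrho^2|\nabla^2\chi|)(|u|+\varrho|\nabla u|)\big\| .
\end{equation}
\end{proposition}

\begin{proof}
Take $z=0$. By \eqref{red},
\begin{align*}
\Delta(\chi u)&=-\nabla((1-\theta)\chi p)-\chi G+(1-\theta)p\nabla\chi+2\nabla u\nabla\chi+u\Delta\chi,\\
\Delta(\chi p)&=\dv(2p\nabla\chi-\chi G)+G\cdot\nabla\chi-p\Delta\chi .
\end{align*}
Let $X$ be the left side of \eqref{C1} for $v=\chi u$, and let
\[
\mathcal E=\|\varphi(|x|^{-1}|\nabla\chi|+|\nabla^2\chi|)(|u|+|x||\nabla u|)\|.
\]
Apply \eqref{C1} to the first equation and \eqref{C2} to the second. Since $1\le\gamma\le\tau$,
\[
X\le C\tau\||x|^{-1}\varphi\chi p\|+C\|\varphi\chi G\|+C\mathcal E
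\le C\tau\|\gamma^{-1}\varphi\chi G\|+C\tau\mathcal E .
\]
Now $|\chi G|\le C(|\chi u|+|\nabla(\chi u)|+|\nabla\chi||u|)$, and $\tau\gamma^{-1}\le\delta^{-1}\sqrt R\,|x|^{-1}\gamma$ in $B_R$. Hence $X\le C\sqrt R\,X+C\tau\mathcal E$. For small $R$ this gives $\||x|^{-2}\varphi\chi u\|\le C\mathcal E$, which implies \eqref{CL} with $\tau+2$ in place of $\tau$.
\end{proof}

Write $W(x,r)=\|w\|_{L^2(B_r(x))}$. In the next inequality the loss is an arbitrarily small exponential, for all ratios of the radii.

\begin{proposition}\label{three}
For each $\eta\in(0,\frac1{10}]$ there are $r_\eta\in(0,\frac1{10}]$ and $\tau_\eta$ such that, for $x\in B_{3/2}$ and $\tau\ge\tau_\eta$, the function $g(r)=r^{-\tau}W(x,r)$ satisfies
\begin{equation}\label{3b}
g(r)\le e^{\eta\tau}\max\{g(r_1),g(r_2)\},\qquad 0<r_1\le r\le r_2\le r_\eta .
\end{equation}
\end{proposition}

\begin{proof}
Take $x=0$, and put $\epsilon=\eta/4$ and $m=\max\{g(r_1),g(r_2)\}$. If $r\ge e^{-2\epsilon}r_2$, then $g(r)\le e^{2\epsilon\tau}m$. So let $r<e^{-2\epsilon}r_2$.

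Suppose $w=|u|$. Choose a radial $\chi$ supported in $\{e^{-2\epsilon}r_1<|y|<e^{-\epsilon}r_2\}$ and equal to $1$ on $\{e^{-\epsilon}r_1\le|y|\le e^{-2\epsilon}r_2\}$, with $|\nabla^j\chi|\le C_\epsilon|y|^{-j}$ for $j=1,2$. By \eqref{CL} and \eqref{cacc},
\[
g(r)\le g(r_1)+\||y|^{-\tau}\chi u\|\le C_\epsilon e^{(2\epsilon+\sqrt{r_2})\tau}m .
\]
This proves \eqref{3b} for small $r_\eta$ and large $\tau_\eta$.

Suppose $w=|\str u|$, and let $S=\sup_{[r_1,r_2]}g$. By Korn's inequality there are infinitesimal rigid motions $R_s$ with $\|u-R_s\|_{L^2(B_s)}\le CsW(0,s)$. As $\rho=0$, the field $v=u-R_{r_1}$ is a solution, and $r_1^{-\tau-1}\|v\|_{L^2(B_{r_1})}\le Cm$.

Put $s_j=\max\{2^{-j}r_2,r_1\}$. If $s_j>r_1$, the affine function $R_{s_j}-R_{s_{j+1}}$ has norm at most $Cs_jW(0,s_j)$ in $L^2(B_{s_{j+1}})$. Its norm in $L^2(B_{r_2})$ is therefore at most $Cr_22^{jn/2}W(0,s_j)$. Summing over $j$,
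\[
r_2^{-\tau-1}\|v\|_{L^2(B_{r_2})}\le Cm+CS\sum_{j\ge1}2^{j(n/2-\tau)}\le C(m+2^{-\tau}S).
\]
By \eqref{cacc}, $W(0,r)\le C_\epsilon r^{-1}\|v\|_{L^2(B_{e^\epsilon r})}$. Apply the first case to $v$, with $\epsilon,\tau+1,e^\epsilon r$ in place of $\eta,\tau,r$, and take the supremum over $r$. We obtain
\[
S\le C_\epsilon e^{2\epsilon\tau}(m+2^{-\tau}S).
\]
Since $2\epsilon<\log2$, the last term is absorbed for large $\tau$.
\end{proof}

Let $s_*=r_{1/10}/4$. A chain of balls gives
\begin{equation}\label{chain}
W(x,s)\ge e^{-C_sN}\|w\|_{L^2(B_2)}\qquad(x\in B_{3/2},\ 0<s\le s_*).
\end{equation}
Indeed, let $A(x)=\log(\|w\|_{L^2(B_2)}/W(x,s))$. If $|x-x'|\le s$, then by \eqref{3b},
\[
W(x',s)\le W(x,2s)\le e^{\tau/10}\max\{2^\tau W(x,s),\,2^{-\tau}\|w\|_{L^2(B_2)}\}.
\]
Taking $\tau\in(2A(x'),2A(x')+C]$ gives $A(x)\le3A(x')+C$. Since $A\le C_sN$ at some point of $B_1$, \eqref{chain} follows. In particular we may define the doubling index
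\[
\nu(x,s)=\log\frac{W(x,es)}{W(x,s)}.
\]

\begin{lemma}\label{mono}
Let $x\in B_{3/2}$, $\tau\ge\tau_\eta$ and $0<s\le s'$.
\begin{itemize}
\item[\rm(i)] If $s'\le r_\eta$ and $\nu(x,s_0)>(1+\eta)\tau$ for some $s_0\le s/e$, then
\[
\log\frac{W(x,s')}{W(x,s)}\ge\tau\Big(\log\frac{s'}s-2\eta\Big).
\]
\item[\rm(ii)] If $es'\le r_\eta$ and $\nu(x,\cdot)\le\tau$ on $(0,s']$, then
\[
\log\frac{W(x,s')}{W(x,s)}\le\tau\Big(\log\frac{s'}s+\eta\Big).
\]
\item[\rm(iii)] If $s\le s_*/e$, then $\nu(x,s)\le CN$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $g(es_0)>e^{\eta\tau}g(s_0)$. So \eqref{3b} with radii $s_0,es_0,s'$ forces $g(es_0)\le e^{\eta\tau}g(s')$. With radii $es_0,s,s'$ it then gives $g(s)\le e^{2\eta\tau}g(s')$.

In (ii), let $j$ be the least integer with $e^js\ge s'$. Then $g(e^js)\le g(s)$, and we use the radii $s,s',e^js$.

By (i) with $\eta=\frac1{10}$, if $s\le s_*/e$ and $\nu(x,s)>1.1\tau$, then $\nu(x,s_*)\ge0.8\tau$. Since $\nu(x,s_*)\le CN$ by \eqref{chain}, (iii) follows.
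\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The inequality $d_n>n-1$ follows from Theorem~\ref{T4}(i). The other inequality rests on the next proposition. It applies in particular to the critical set of a function whose Laplacian lies between two positive constants. For earlier results on such sets, see \cite{APR}, and \cite{DD} for minimum sets and their dimension in the plane. The point for us is that $b_n$ does not depend on the two constants.

\begin{proposition}\label{bour}
There is $b_n\in(0,\frac12]$, depending only on $n$, with the following property. Let $v$ be a continuous vector field on an open set $U\subset\R^n$. Suppose that $\curl v=\nabla v-(\nabla v)^t$ is harmonic, and that $\dv v\in L^\infty(U)$ has a positive lower bound. Then $\dim_{\cH}Z(v)\le n-b_n$.
\end{proposition}

\begin{proof}
Write $Z=Z(v)$. For a dyadic cube $Q$ of side $\ell(Q)$ with $\overline Q\subset U$, put
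\[
F(Q)=\ell(Q)^{-n-1}\int_Q|v| .
\]
Testing $\dv v$ with a bump function in $Q$ shows that $\inf_QF(Q)>0$. We shall find $a,b>0$, depending only on $n$, such that $Z\cap Q$ is always covered by proper dyadic subcubes $q$ with
\begin{equation}\label{step}
\sum_q\ell(q)^{n-b}F(q)^a\le\ell(Q)^{n-b}F(Q)^a .
\end{equation}
Iterating \eqref{step} gives $\cH^{n-b}(Z\cap Q)<\infty$, which proves the proposition.

By scaling let $Q=[0,1)^n$. For every subcube,
\begin{equation}\label{triv}
F(q)\le\ell(q)^{-n-1}F(Q).
\end{equation}
Divide $Q$ into cubes of side $1/m$, where $m$ is a power of $2$. Let $\xi\le2n/m$ be the fraction of them that touch $\partial Q$, and let $Q'$ be the union of the others. Fix $m=m(n)$ so large that
\begin{equation}\label{mm}
\xi(n+1)\log m<(1-\xi)\log2 .
\end{equation}
Let $s=n-\frac12$, and let $l\le1/m$ be a dyadic number to be chosen. Call a dyadic cube $q\subset Q$ of side $l$ \emph{thin} if $Z\cap q$ has a dyadic cover with $\sum\ell(q_i)^s\le l^s/2$.

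\emph{Case 1: no cube is thin.} By Frostman's lemma \cite{Ma}, for each $q$ of side $l$ there is a probability measure $\pi_q$ on $Z\cap\overline q$ with $\pi_q(B_t(x))\le C(t/l)^s$ for all $x,t$. Let $\zeta\ge0$ be a cut-off function supported inside $Q$ and equal to $1$ on $Q'$. Put $V=\zeta v$ and $f=(\dv V,\curl V)$. Then
\[
\|f\|_{L^1}\le C(n)F(Q).
\]
For the divergence this follows from $\dv v\ge0$ and $\int\zeta\dv v=-\int v\cdot\nabla\zeta$. For the curl it follows from the mean value property and an integration by parts.

As $\Delta V=\nabla\dv V+\dv\curl V$, we have $V=K*f$, where $K$ is smooth off the origin and homogeneous of degree $1-n$. The identity holds everywhere because $f$ is bounded. Since $V=0$ on the support of $\pi_q$,
\[
\int_q|V|\le\int|f(y)|\int_q\int|K(x-y)-K(z-y)|\,d\pi_q(z)\,dx\,dy .
\]
The inner double integral is at most $Cl^{n+1}(l+\operatorname{dist}(y,q))^{-n}$. For $\operatorname{dist}(y,q)\ge l$ this follows from the bound on $\nabla K$. Otherwise estimate the two terms separately and use $s>n-1$. Summing over $q$ gives
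\[
\int_{Q'}|v|\le C(n)\,l\log(1/l)\,F(Q).
\]
Fix $l=l(n)$ so small that $F(q)\le F(Q)/2$ for all cubes $q\subset Q'$ of side $1/m$. Cover $Q$ by all cubes of side $1/m$. By \eqref{triv}, the left side of \eqref{step} is at most
\begin{equation}\label{f1}
m^b\big[(1-\xi)2^{-a}+\xi m^{(n+1)a}\big]F(Q)^a .
\end{equation}

\emph{Case 2: some cube is thin.} Use its cover together with the other cubes of side $l$. Put $s'=n-b-(n+1)a$ and suppose $s'\ge s$. By \eqref{triv}, the left side of \eqref{step} is at most
\begin{equation}\label{f2}
(l^{-n}-\tfrac12)\,l^{s'}F(Q)^a=l^{-b-(n+1)a}(1-\tfrac12l^n)F(Q)^a .
\end{equation}

For $b=0$ and small $a>0$, the factors in front of $F(Q)^a$ in \eqref{f1} and \eqref{f2} are less than $1$; for the first this follows from \eqref{mm}. They remain less than $1$ for small $b>0$.
\end{proof}

Now let $u\not\equiv0$ solve \eqref{lame} with $\mu\equiv1$ and $\rho\equiv0$. Then $G=0$, so $p$ and $\curl u$ are harmonic by \eqref{red}. If $p\equiv0$, then $u$ is harmonic and $\dim_{\cH}Z(u)\le n-1$. Otherwise $\{p=0\}$ has dimension at most $n-1$. Near any other point $\dv u=\theta p$, so Proposition~\ref{bour} applies to $u$ or to $-u$. Hence $d_n\le n-b_n$. \qed

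\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}

To the cases (a)--(d) of Theorem~\ref{T2} we add
\begin{itemize}
\item[(e)] $w=|u|$, $\lambda$ is H\"older continuous, and $d=n-1$.
\end{itemize}
We consider balls $B=B_r(x)$ with $2B:=B_{2r}(x)\subset B_{3/2}$ and $2r\le s_*/e$. Let $\bar w(B)$ be the quadratic mean of $w$ over $B$, and put
\[
\cN(B)=\max\big\{1,\ \sup\{\nu(y,s):B_s(y)\subset2B\}\big\}.
\]
By Lemma~\ref{mono}(iii), $\cN(B)\le CN$.

A \emph{child} of $B$ is a ball $B'=B_{r'}(y)$ with $y\in\overline B$ and $r'\le r/2$. Then $2B'\subset2B$, so $\cN(B')\le\cN(B)$. Since $B\subset B_{er}(y)$, repeated use of the bound on $\nu(y,\cdot)$ gives
\begin{equation}\label{drop}
\bar w(B')\ge\exp\big(-(2+\log(r/r'))\,\cN(B)\big)\,\bar w(B).
\end{equation}

We first treat balls with a large index. Their limits are described by real functions $M(y,s)$ on $\mathcal D=\{(y,s):s>0,\ |y|+s<2\}$ with the following properties.
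\begin{itemize}
\item[(P1)] If $B_s(y)$ is covered by finitely many balls $B_{s_i}(y_i)$, then $M(y,s)\le\max_iM(y_i,s_i)$.
\item[(P2)] $M(y,s')-M(y,s)\le\log(s'/s)$ for $s\le s'$.
\item[(P3)] If $(y,2r)\in\mathcal D$, $0<s\le r/5$, and $\Pi$ is a hyperplane through $y$, then
\[
\sup\{M(z,s):z\in\Pi,\ |z-y|\le r\}\ge M(y,r)-8.
\]
\end{itemize}
The first two properties make $M$ locally Lipschitz, with uniform bounds. All three are preserved by translations, dilations, addition of constants, and locally uniform limits.

\begin{lemma}\label{profile}
Assume {\rm(P1)} and {\rm(P2)}. Let $X$ be the compact set of those $y\in\overline B_1$ for which $M(y,s)-\log s$ is constant on $0<s\le\frac12$. Then $\cH^d(X)=0$ for $d>n-1$. If {\rm(P3)} holds as well, then $\cH^{n-1}(X)=0$.
\end{lemma}

\begin{proof}
Suppose $\cH^d(X)>0$. By \cite[Theorem 3.6]{S} there are $y_0\in X$ and $t_j\to0$ such that the sets $X_j=t_j^{-1}(X-y_0)\cap\overline B_1$ satisfy $\inf_j\cH^d_\infty(X_j)>0$. Along a subsequence, $X_j$ converges in the Hausdorff metric to a compact set $X_\infty$, and
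\[
M(y_0+t_jy,t_js)-M(y_0,t_j)\to M_\infty(y,s)
\]
locally uniformly on $\R^n\times(0,\infty)$. The content is upper semicontinuous on compact sets, so $\cH^d_\infty(X_\infty)>0$.

We have $M_\infty(0,s)=\log s$. By (P1), $M_\infty(z,s)-\log s\to0$ as $s\to\infty$, for every $z$. By (P2) this difference is nonincreasing, and for $z\in X_\infty$ it is constant. Therefore
\begin{equation}\label{ge}
M_\infty(z,s)\ge\log s,\quad\text{with equality for }z\in X_\infty .
\end{equation}

Suppose $X_\infty$ contains the vertices $y_0',\dots,y_n'$ of a nondegenerate simplex, and let $z$ be its barycenter. There are $a,D>0$ such that $\max_i\xi\cdot(y_i'-z)\ge a|\xi|$ for all $\xi$, and so
\[
\min_i|z+\xi-y_i'|^2\le|\xi|^2-2a|\xi|+D .
\]
For large $s$, the balls $B_{s-a/2}(y_i')$ thus cover $B_s(z)$. Then (P1) gives $M_\infty(z,s)\le\log(s-a/2)$, contradicting \eqref{ge}. Hence $X_\infty$ lies in a hyperplane $\Pi$, which is impossible if $d>n-1$.

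If $d=n-1$, let $y$ be a density point of $X_\infty$ in $\Pi$, and let $\epsilon\in(0,\frac15)$. For small $r$, every $z\in\Pi$ with $|z-y|\le r$ is within $\epsilon r$ of $X_\infty$. So $M_\infty(z,\epsilon r)\le\log(2\epsilon r)$, while $M_\infty(y,r)=\log r$. For small $\epsilon$ this contradicts (P3).
\end{proof}

\begin{lemma}\label{high}
Let $d>n-1$, or let $d=n-1$ and $w=|u|$. There are $\kappa\in(0,\frac12)$, $N_0$ and $r_0>0$, depending only on $n,d,\delta_0,M_0$, with the following property. If $B$ has radius $r\le r_0$ and $\cN(B)\ge N_0$, then $B$ is covered by two families of children with radii at least $\kappa r$, such that:
\begin{itemize}
\item the radii of the first family satisfy $\sum r_i^d\le r^d/4$;
\item the second family has at most $1/\kappa$ members, and each satisfies $\cN(B')\le(1-\kappa)\cN(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise, for each large $k$ there are coefficients, a solution $u_k$ and a ball $B_{r_k}(x_k)$, with $r_k\le1/k$ and index $N_k\ge k$, for which the conclusion fails with $\kappa=1/k$. On $\mathcal D$ define
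\[
M_k(y,s)=\frac1{N_k}\log\frac{W_k(x_k+r_ky,r_ks)}{W_k(x_k,r_k)} .
\]
These functions are monotone under inclusion of balls, and $M_k(0,1)=0$. By Lemma~\ref{mono}(ii) with $\tau\in[N_k,N_k+1]$, they satisfy (P2) up to errors tending to zero on compact sets. They are therefore asymptotically equicontinuous, and a subsequence converges locally uniformly to a function $M$ satisfying (P2). Property (P1) follows from the subadditivity of $\int w_k^2$ and $N_k\to\infty$.

We verify (P3) when $w=|u|$. Choose coordinates in which $y=0$, $r=1$ and $\Pi=\{x_n=0\}$, and let $\mathbf e_n$ be the last unit vector. Put
\[
\chi(x)=\chi_1(x_n)\,\chi_2(|x+\mathbf e_n|).
\]
Here $\chi_1=0$ for $x_n\le0$ and $\chi_1=1$ for $x_n\ge s/4$, while $\chi_2=1$ on $[0,1.3]$ and $\chi_2=0$ on $[1.35,\infty)$. The support of $\chi$ lies in $B_{0.91}$, and there $|x+\mathbf e_n|\ge1$. On $B^*=B_{0.05}(0.1\mathbf e_n)$ we have $\chi=1$ and $|x+\mathbf e_n|<1.15$.

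Apply \eqref{CL} with center $-\mathbf e_n$. In the original variables the radius $R$ is $O(r_k)$. With \eqref{cacc} and $\Sigma=B_1\cap\{|x_n|<s/2\}$, we get
\[
\|u_k\|_{L^2(B^*)}\le C_se^{o(1)\tau}(1.15)^\tau\big(\|u_k\|_{L^2(\Sigma)}+(1.3)^{-\tau}\|u_k\|_{L^2(B_1)}\big).
\]
Let $m$ be the supremum in (P3). The slab $\Sigma$ is covered by finitely many balls $B_s(z)$ with $z\in\Pi\cap\overline B_1$. Take $\tau=30N_k+O(1)$ and pass to the limit. Since $B_1\subset B_{1.1}(0.1\mathbf e_n)$, (P1) and (P2) give
\begin{align*}
M(0,1)-\log22&\le M(0.1\mathbf e_n,0.05)\\
&\le30\log1.15+\max\{m,\,M(0,1)-30\log1.3\}.
\end{align*}
As $30\log(1.3/1.15)>\log22$, the maximum equals $m$. As $\log22+30\log1.15<8$, (P3) follows.

By Lemma~\ref{profile}, $X$ is covered by finitely many children of $B_1$ with $\sum r_i^d\le\frac14$. These form the first family.

Let $y\in\overline B_1\setminus X$. There are $s<s'\le\frac12$, $\kappa_y\in(0,\frac12)$ and $t\le s/(2e)$ such that
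\[
M(z,s')-M(z,s)\le(1-2\kappa_y)\log(s'/s)\qquad\text{for }|z-y|\le2t .
\]
We claim that $\cN(B_{r_kt}(x_k+r_ky))\le(1-\kappa_y)N_k$ for large $k$. If not, Lemma~\ref{mono}(i) applies along a subsequence, at some point corresponding to $z_k\in B_{2t}(y)$, with $\tau=(1-\kappa_y)N_k/(1+\eta)+O(1)$. In the limit it gives
\[
(1-2\kappa_y)\log(s'/s)\ge\frac{1-\kappa_y}{1+\eta}\big(\log(s'/s)-2\eta\big),
\]
which is false for small $\eta$.

Finitely many of the balls $B_t(y)$ cover the part of $\overline B_1$ not covered by the first family. Both families are independent of $k$. So the conclusion holds for large $k$, a contradiction.
\end{proof}

We turn to balls with a bounded index. In case (e) we use a compactness form of the argument of Hardt and Simon \cite{HS}.

\begin{lemma}\label{low}
In each of the cases {\rm(a)--(e)}, and for each $N_0$, there are $\sigma,r_0>0$ with the following property. If $B$ has radius $r\le r_0$ and $\cN(B)\le N_0$, then there is an at most countable family of children $B^i$, with $\sum r_i^d\le r^d/2$, such that:
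\begin{itemize}
\item in cases {\rm(a)--(d)}, $\bar w(B^i)\ge\sigma\bar w(B)$ for all $i$, and $w\ge\sigma\bar w(B)$ on $B\setminus\bigcup B^i$ (almost everywhere in case {\rm(c)});
\item in case {\rm(e)}, $\cH^{n-1}\big(Z(u)\cap B\setminus\bigcup B^i\big)\le r^{n-1}/\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose the statement fails with $\sigma=r_0=1/k$, for all large $k$. Rescale the balls to $B_1$ and normalize $\|w_k\|_{L^2(B_1)}=1$. Then $\|w_k\|_{L^2(B_e)}\le e^{N_0}$. In the case of the strain, subtract a rigid motion, so that in all cases $u_k$ is bounded in $L^2(B_e)$.

By Section~\ref{S2}, $u_k$ and $p_k$ are bounded in $W^{1,q}(B_2)$ for all $q<\infty$. The rescaling makes $G_k\to0$ in $L^2(B_2)$. Along a subsequence, $u_k\to u$ and $p_k\to p$ uniformly, and $\theta_k\to\theta$ weakly-$*$ in $L^\infty$. Hence
\[
\dv u=\theta p,\qquad\Delta u+\nabla((1-\theta)p)=0,\qquad\Delta p=0 .
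\]
Thus $u$ solves \eqref{lame} with $\mu=1$, $\rho=0$ and $\lambda=\theta^{-1}-2$. In cases (b), (d), (e), $\theta$ is constant and $u$ is analytic. In cases (d), (e), the convergence holds in $C^1(\overline B_{3/2})$.

\emph{Cases {\rm(a), (b), (d)}.} Here $w_k\to w$ uniformly on $\overline B_1$, so $w\not\equiv0$. We have $\cH^d(\{w=0\})=0$, by the definition of $d_n$ in case (a) and by analyticity in the other two. Cover $\{w=0\}\cap\overline B_1$ by finitely many children with $\sum r_i^d\le\frac12$. On the rest of $\overline B_1$ the functions $w_k$ are bounded below, uniformly for large $k$. With \eqref{drop} this gives the conclusion for large $k$, a contradiction.

\emph{Case {\rm(c)}.} For each $\epsilon>0$ there is $\sigma_1>0$ such that, for large $k$,
\begin{equation}\label{meas}
|\{w_k\le2\sigma_1\}\cap B_{3/2}|\le\epsilon .
\end{equation}
If $p\not\equiv0$, this holds because $w_k\ge c|p_k|$ and $p$ is harmonic. If $p\equiv0$, then $\Delta u_k\to0$ in $H^{-1}(B_2)$. So $\str u_k$ converges in $L^2(B_{3/2})$ to the nonzero harmonic matrix $\str u$, and \eqref{meas} holds again.

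By \eqref{drop} we may also assume that $\bar w_k(B_{1/10}(y))>\sigma_1$ for all $y\in B_1$. If $y\in B_1$ is a Lebesgue point of $w_k^2$ with $w_k(y)<\sigma_1$, then $\bar w_k(B_s(y))=\sigma_1$ for some $s<\frac1{10}$. On at least three quarters of this ball, $w_k\le2\sigma_1$. By Vitali's lemma there is a disjoint family of such balls whose fivefold enlargements $B^i$ cover all these points $y$. The $B^i$ are children, $\bar w_k(B^i)\ge5^{-n/2}\sigma_1$, and $\sum r_i^n\le C\epsilon$ by \eqref{meas}. For small $\epsilon$ and large $k$ this is a contradiction.

\emph{Case {\rm(e)}.} Let $S=\{u=0,\ \nabla u=0\}$. At $y\in S$, the leading Taylor polynomial of $u$ has degree $m\ge2$ and solves the limit system. By ellipticity it cannot depend on only one linear variable. So two derivatives of order $m-1$ of components of $u$ vanish at $y$ and have independent gradients there. Hence $S$ lies in countably many submanifolds of dimension $n-2$.

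Cover $S\cap\overline B_1$ by finitely many children with $\sum r_i^{n-1}\le\frac12$. The rest of $\overline B_1$ is covered by finitely many cubes on each of which, for large $k$, either $u_k\ne0$ or a fixed entry of $\nabla u_k$ is bounded away from zero. In a cube of the second kind, $Z(u_k)$ lies in a graph with Lipschitz constant independent of $k$. The measure in question is therefore bounded, a contradiction.
\end{proof}

We can now prove the two theorems. Take $\kappa,N_0$ from Lemma~\ref{high}, then $\sigma$ from Lemma~\ref{low}, and a small $r_0$ suitable for both. Choose $\alpha\ge1$ with $\kappa^{-1}(1-\kappa)^\alpha\le\frac14$. To each ball $B$ of radius $r(B)\le r_0$ we assign the children from Lemma~\ref{high} if $\cN(B)\ge N_0$, and those from Lemma~\ref{low} otherwise. In both cases
\begin{equation}\label{one}
\sum_{B'}r(B')^d\cN(B')^\alpha\le\tfrac12\,r(B)^d\cN(B)^\alpha .
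\end{equation}
Let $B^\circ$ be the part of $B$ not covered by these children; it is empty if $\cN(B)\ge N_0$. In cases (a)--(d), \eqref{drop} and Lemma~\ref{low} give
\begin{equation}\label{loss}
\bar w(B')\ge e^{-C\cN(B)}\bar w(B),\qquad w\ge e^{-C\cN(B)}\bar w(B)\ \text{ on }B^\circ .
\end{equation}
In case (c) we discard a null set, which does not affect $\cH^n_\infty$.

Cover $B_1$ by at most $C$ balls of radius $r_0$ centered in $B_1$, and let $B^0$ be one of them. Put $\bar N=\cN(B^0)\le CN$. Let $\mathcal G_k$ be the $k$-th generation of descendants of $B^0$. By \eqref{one},
\begin{equation}\label{gen}
\sum_{B\in\mathcal G_k}r(B)^d\cN(B)^\alpha\le2^{-k}\bar N^\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
We are in case (e). Since $\cN\ge1$, \eqref{gen} shows that the points covered by every generation form a set of $\cH^{n-1}$-measure zero. Every other point of $B^0$ belongs to some $B^\circ$. By Lemma~\ref{low},
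\[
\cH^{n-1}(Z(u)\cap B^0)\le\sigma^{-1}\sum_{k\ge0}\sum_{B\in\mathcal G_k}r(B)^{n-1}\le CN^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\vartheta=2^{-1/(2\alpha)}$. For an integer $m\ge0$, let $F_m$ be the union of all balls $B\in\mathcal G_k$ with $k\ge m$ and $\cN(B)>\vartheta^k\bar N$. By \eqref{gen},
\[
\cH^d_\infty(F_m)\le\sum_{k\ge m}2^{-k}\vartheta^{-k\alpha}\le4\cdot2^{-m/2}.
\]
Let $x\in B^0\setminus F_m$. Follow a chain of successive children $B^0,B^1,\dots$ containing $x$ for as long as possible. For $k\ge m$ we have $1\le\cN(B^k)\le\vartheta^k\bar N$. So the chain ends, at a ball $B$ with $x\in B^\circ$, and
\[
\sum_k\cN(B^k)\le\Big(m+\frac1{1-\vartheta}\Big)\bar N .
\]
By \eqref{loss} and \eqref{chain},
\[
w(x)\ge e^{-C(m+1)N}\|w\|_{L^2(B_2)}.
\]
Taking $m$ to be a small multiple of $t$ proves \eqref{sub} for large $t$. For bounded $t$ it is trivial.

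For $t=L=C\log(2/h)$ with $C$ large, the set in \eqref{sub} has content less than $h$, so it cannot contain $E$. Thus $\|w\|_{L^2(B_2)}\le e^{LN}\sup_Ew$, which is \eqref{remez}. Inserting the definition of $N$ and rearranging gives \eqref{holder}.
\end{proof}

\section{Size estimates}\label{S5}

Let $\rho=0$, and let $D\subset B_1$ have positive measure. In Theorem~\ref{T2}(c) choose $t$ so that the exceptional set has measure at most $|D|/2$. This gives
\begin{equation}\label{int}
\int_D|\str u|^2\ge(c|D|)^{CN}\int_{B_2}|\str u|^2 .
\end{equation}
The linear dependence of the exponent on $N$ is optimal. To see this, take $u=\nabla\operatorname{Re}(x_1+ix_2)^k$ and $D=B_r$, and let $r\to0$.

Consider now the inverse problem of \cite{AMR}. Let $\Omega\supset B_2$ be a bounded Lipschitz domain. Let $\mathbb C$ and $\widetilde{\mathbb C}$ be bounded, strongly convex elasticity tensors on $\Omega$ that agree outside $D$. Assume that $\mathbb C$ is isotropic and satisfies \eqref{coef} in $B_2$, and that $\widetilde{\mathbb C}-\mathbb C$ is uniformly positive definite, or uniformly negative definite, on $D$.

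Apply the same equilibrated traction to both bodies, and let $\mathcal W_0$ and $\mathcal W$ be the work it does on each. Let $u$ be the displacement for $\mathbb C$, with $\str u\not\equiv0$ in $B_1$, and put
\[
N_\Omega=1+\log\frac{\|\str u\|_{L^2(\Omega)}}{\|\str u\|_{L^2(B_1)}} .
\]

\begin{theorem}
For every measurable inclusion $D\subset B_1$,
\[
|D|\le C\left(\frac{|\mathcal W-\mathcal W_0|}{\mathcal W_0}\right)^{c/N_\Omega},
\]
where $C$ and $c$ depend only on $n,\delta_0,M_0$ and the bounds assumed on the two tensors and their difference.
\end{theorem}

\begin{proof}
The principles of minimum potential energy and minimum complementary energy give $|\mathcal W-\mathcal W_0|\ge c\int_D|\str u|^2$; see \cite{AMR}. Moreover $N\le N_\Omega$ and $\mathcal W_0\le Ce^{2N_\Omega}\int_{B_1}|\str u|^2$. Now apply \eqref{int}.
\end{proof}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
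\section*{Appendix}

Here we prove Theorem~\ref{T4}. All the examples are gradients. Suppose that $\phi\in C^{1,1}$ satisfies $|\Delta\phi-A|\le\epsilon A$, with $A>0$ constant and $\epsilon$ small. Then $u=\nabla\phi$ solves \eqref{lame} with $\mu=1$, $\rho=0$ and
\begin{equation}\label{lam}
\lambda=\frac{(\lambda_0+2)A}{\Delta\phi}-2=\lambda_0+O(\epsilon),
\end{equation}
because the left side of \eqref{lame} equals $\nabla((\lambda+2)\Delta\phi)$.

\medskip\noindent\emph{Parts {\rm(i)} and {\rm(ii)}.} We construct $\phi$ in the plane and regard it as a function of $(x_1,x_2)$ in $\R^n$. Let $\mathbb D$ be the unit disc and $P=x_2^2/2$. A \emph{copy} of a function $f$ on a disc of radius $\ell$ is $\ell^2f\circ S^{-1}$, where $S$ is a similarity mapping $\mathbb D$ onto that disc.

Fix $\psi\in C_c^\infty(\mathbb D)$ with $\psi(0)\ne0$. For small $\epsilon$ put
\[
h=x_2-\epsilon\psi,\qquad\Phi_0=\frac{h^2}{2|\nabla h|^2}.
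\]
Then $\Phi_0-P\in C_c^\infty(\mathbb D)$ and $|\nabla^2(\Phi_0-P)|\le C\epsilon$. The curve $\Gamma=\{h=0\}\cap\mathbb D$ is a smooth $1$-Lipschitz graph joining $(-1,0)$ to $(1,0)$. It misses the origin, so its length $\Lambda$ exceeds $2$. At $z\in\Gamma$, with unit normal $\mathbf n_z$, the second order Taylor polynomial of $\Phi_0$ is $P_z=\frac12((x-z)\cdot\mathbf n_z)^2$.

Choose $\eta\in(0,\frac12)$ with $(1-\eta)^2\Lambda>2$. For small $t$ there are $m\ge(1-\eta)\Lambda/(2t)$ disjoint closed discs of radius $t$ in $\mathbb D$, with centers $z_j\in\Gamma$. Let $\zeta\in C_c^\infty(\mathbb D)$ equal $1$ for $|x|\le1-\eta$, and put
\[
\Phi=\Phi_0+\sum_j\zeta\Big(\frac{x-z_j}t\Big)(P_{z_j}-\Phi_0).
\]
The Hessian of the sum is $O(t)$ as $t\to0$. For small $t$ we thus obtain a smooth \emph{block} $\Phi$ with
\[
\Phi-P\in C_c^\infty(\mathbb D),\qquad|\nabla^2(\Phi-P)|\le C\epsilon .
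\]
On each of $m$ disjoint discs of radius $\varrho=(1-\eta)t$, it is a copy of $P$. Moreover $m\varrho>1$.

Let $\epsilon_1\ge\epsilon_2\ge\cdots$ be small, with corresponding blocks $\Phi^{(k)}$ and numbers $m_k,\varrho_k$. Start with $\phi_0=P$ and the disc $\mathbb D$. On each disc of generation $k$, replace the copy of $P$ by the corresponding copy of $\Phi^{(k+1)}$. This defines a smooth function $\phi_{k+1}$ and the discs of generation $k+1$.

The discs of generation $k$ have radius $\ell_k=\varrho_1\cdots\varrho_k$. The Hessians of the $\phi_k$ are uniformly bounded, and $|\Delta\phi_k-1|\le C\epsilon_1$. Also $\|\phi_{k+1}-\phi_k\|_{C^1}\le C\ell_k$. Hence $\phi_k\to\phi\in C^{1,1}$, with $|\Delta\phi-1|\le C\epsilon_1$. On the discs of generation $k$ we have $|\nabla\phi_k|\le C\ell_k$. So $\nabla\phi=0$ on the limiting Cantor set $K\subset\mathbb D$.

Let $\pi$ be the probability measure on $K$ that gives equal mass to the discs of each generation. If $\ell_{k+1}\le r<\ell_k$, a disc of radius $r$ meets at most $C$ discs of generation $k$. Within each of these it meets at most $Cr/\ell_{k+1}$ discs of generation $k+1$, since their centers lie on a Lipschitz graph. Therefore
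\begin{equation}\label{mass}
\pi(B_r(x))\le Cr\prod_{j\le k+1}(m_j\varrho_j)^{-1}.
\end{equation}

If the same block is used at every step, the right side is at most $Cr^{1+a}$ for some $a>0$. By the mass distribution principle, $K\times\R^{n-2}$ has dimension at least $n-1+a$. This proves (i).

For (ii), let $\epsilon_k\to0$, repeating each block so often that $\prod m_j\varrho_j=\infty$. Then \eqref{mass} is $o(r)$, so $(K\times\R^{n-2})\cap B_1$ has infinite $\cH^{n-1}$-measure. For $l>k$ we have $|\Delta\phi_l-\Delta\phi_k|\le C\epsilon_{k+1}$. Thus $\Delta\phi$ is continuous, and so is $\lambda$.

\medskip\noindent\emph{Part {\rm(iii)}.} Let $Q\subset B_1$ be an open cube centered at $0$. Let $H=\frac12(x_1^2-x_2^2)$, and let $\zeta\in C_c^\infty(Q)$ equal $1$ on $\frac12Q$. Divide $\frac12Q$ into $m^n$ cubes $S_jQ$, where the $S_j$ are homotheties of ratio $\varrho=1/(2m)$. Choose $m$ so large that
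\[
s:=\frac{n\log m}{\log(2m)}>d .
\]
For a word $I$ of length $|I|$, let $S_I$ be the corresponding composition, and put
\[
g_k=\sum_{|I|<k}\varrho^{2|I|}(\zeta H)\circ S_I^{-1},\qquad E_k=\bigcup_{|I|=k}S_IQ .
\]
Since $\Delta(\zeta H)=0$ on $\frac12Q$, at each point at most one term of $g_k$ has nonzero Laplacian. So $|\Delta g_k|\le C_0:=\max|\Delta(\zeta H)|$, and $\|\nabla^2g_k\|_{L^2}=\|\Delta g_k\|_{L^2}$ is bounded. On $E_k$ we have $\nabla^2g_k=k\nabla^2H$. Define
\[
\phi_k=H-\frac{g_k}k+\frac{A_k|x|^2}{2n},\qquad A_k=\frac{C_0}{\epsilon k}.
\]
Then $|\Delta\phi_k-A_k|\le\epsilon A_k$, so \eqref{lam} gives smooth coefficients $\lambda_k$ for $u_k=\nabla\phi_k$. The strain $\nabla^2\phi_k$ tends to $\nabla^2H$ in $L^2(B_2)$, and on $E_k$ it equals $(A_k/n)I$, which tends to zero.

Finally, normalized Lebesgue measure on $E_k$ gives mass $\varrho^{js}$ to each cube of generation $j\le k$. It therefore gives mass at most $Cr^s$ to any ball of radius $r$, uniformly in $k$. Hence $\inf_k\cH^d_\infty(E_k)>0$. \qed

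\end{document}
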